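\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\mc}{\mathcal}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\cyc}{\overset{\mathrm{cyc}}{\sim}}
\newcommand{\uX}{\underline{X}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Hilbert's theorem and the limits of the truncated tracial moment problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The truncated tracial moment problem asks when numbers indexed by the words of degree at most $2d$ in $n$ noncommuting variables are tracial moments of symmetric matrices. In this article we determine all pairs $(n,2d)$ for which the problem has an algebraic solution, up to the boundary of the moment cone. First, a positive definite moment matrix guarantees a representing measure only if $n=1$ or $d=1$. In particular, the published tracial analog of Hilbert's theorem on bivariate quartics is incorrect: we give an explicit trace-positive bivariate quartic that is not a sum of hermitian squares and commutators, and a positive definite $7\times7$ moment matrix with no measure. Second, Hilbert's list reappears in a different role. Trace-positivity can be tested on matrices of bounded size if and only if $n=1$, $d=1$ or $(n,2d)=(2,4)$. In every other case the cone of trace-positive polynomials defines the integers. Then the moment cone is not semialgebraic, its first-order theory is undecidable, and neither the size of the atoms nor the order of a flat extension can be bounded. This happens already for binary sextic forms.
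\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context}

By a theorem of Hilbert \cite{Hil88}, all nonnegative polynomials of degree at most $2d$ in $n$ commuting variables are sums of squares precisely when
\begin{equation}\label{hilbert}
n=1\quad\text{or}\quad d=1\quad\text{or}\quad (n,2d)=(2,4).
\end{equation}
We call these pairs the \textbf{Hilbert cases}. They are also the cases in which a positive definite moment matrix always comes from a measure \cite{FN10}. Singular moment matrices are the subject of the theory of Curto and Fialkow \cite{CF96,CF02}. Outside (\ref{hilbert}) explicit criteria are hard to find, but they exist: for fixed $(n,2d)$ the number of atoms is bounded, so the moment cone is semialgebraic.

The tracial version of the problem is due to Burgdorf and Klep \cite{BK10,BK12}. It is dual to the description of trace-positive polynomials. These encode Connes' embedding problem and the Bessis--Moussa--Villani conjecture \cite{KS08-1,KS08-2} and underlie trace optimization \cite{BCKP13}. The main theorem of \cite{BK10} (see also \cite{Caf13}) asserts that a bivariate quartic with nonnegative trace on $2\times2$ matrices is a sum of hermitian squares and commutators. Dually, it asserts that every nonsingular positive semidefinite bivariate quartic moment matrix comes from a measure. Together with the examples of Quarez \cite{Qua15}, this has been regarded as a complete tracial counterpart of Hilbert's theorem. Bhardwaj and Zalar \cite{BZ18,BZ21} solved most cases of the singular bivariate quartic problem, always with atoms of size at most 2, and extended some of their results to higher degrees.

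Negative results are known when the number of variables or the degree is large. Connes' problem has a negative answer \cite{JNVWY20}, with explicit polynomial witnesses \cite{WZ26,Wan26}, and several tracial positivity problems are undecidable \cite{ABDR23,MSZ23}. Closest to our methods, Gao, Ji and Liu \cite{GJL26} proved that sets of quantum correlations need not be semialgebraic.

This article determines for which $(n,2d)$ the program of \cite{BK10,BK12,BZ18} can be carried out. The definitions are collected in Subsection \ref{defs}, the results are stated in Subsection \ref{results}, and Subsection \ref{guide} describes the remaining sections.

\subsection{Truncated tracial moment problem}\label{defs}

Throughout, $n$ and $d$ are positive integers.

\subsubsection{Noncommutative polynomials}

Let $\RR\langle\uX\rangle$ be the free algebra on $\uX=(X_1,\ldots,X_n)$, with the involution $*$ that reverses words. For $n=2$ we write $X,Y$ for the variables. A polynomial $f$ is \textbf{symmetric} if $f=f^*$, and is a \textbf{form} if it is homogeneous. We write $f\cyc g$ if $f-g$ is a sum of commutators $[p,q]=pq-qp$. We call $f$ a \textbf{cyclic sum of squares} if $f\cyc\sum_j g_j^*g_j$ for finitely many $g_j\in\RR\langle\uX\rangle$.

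The trace of a matrix is denoted by $\tr$ and the normalized trace by $\Tr$. A polynomial $f$ is \textbf{trace-positive} if $\tr f(A)\geq0$ for every $n$-tuple $A$ of real symmetric matrices of a common size. The trace-positive polynomials of degree at most $2d$ form a cone $\mc P_{n,2d}$, which we view as a set of coefficient vectors.

\subsubsection{Tracial sequences and measures}

A \textbf{tracial sequence} of degree $2d$ is a real sequence $\beta=(\beta_w)_{|w|\leq2d}$ which is invariant under cyclic permutations and reversal of the words $w$. Its \textbf{Riesz functional} $L_\beta$ is the linear map with $L_\beta(w)=\beta_w$. Its \textbf{moment matrix} is $\mc M_d(\beta)=(\beta_{u^*v})_{|u|,|v|\leq d}$. If this matrix is positive semidefinite (psd), then $L_\beta(g^*g)\geq0$ whenever $\deg g\leq d$.

The sequence \textbf{admits a measure} if there are finitely many tuples $A^{(j)}$ of real symmetric matrices, called \textbf{atoms}, and numbers $\lambda_j>0$ such that
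$$\beta_w=\sum_j\lambda_j\Tr w(A^{(j)})\quad\text{for all }|w|\leq2d.$$
We do not require $\sum_j\lambda_j=1$. These sequences form the \textbf{moment cone} $\mc K_{n,2d}$. A polynomial $f$ of degree at most $2d$ lies in $\mc P_{n,2d}$ if and only if $L_\beta(f)\geq0$ for all $\beta\in\mc K_{n,2d}$.

\subsection{Results}\label{results}

The first theorem says when positivity of the moment matrix suffices.

\begin{theorem}\label{main-sos}
The following statements are equivalent:
\begin{enumerate}
\item Every symmetric $f\in\mc P_{n,2d}$ is a cyclic sum of squares.
\item Every tracial sequence of degree $2d$ in $n$ variables with a positive definite moment matrix admits a measure.
\item $n=1$ or $d=1$.
\end{enumerate}
\end{theorem}

The pair $(2,4)$ is missing from this list, so Theorem \ref{main-sos} contradicts the theorem of \cite{BK10} quoted above. The counterexample is
\begin{equation}\label{counter}
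f_0=2(X^2-1)^2+2(Y^2-1)^2+2(XY+YX)^2+XYX-Y,
\end{equation}
and Section \ref{sec-counter} verifies it by hand. The second theorem identifies the property that does single out the Hilbert cases.

\begin{theorem}\label{main-dich}
The following statements are equivalent:
\begin{enumerate}
\item There is $t\in\NN$ such that every polynomial of degree at most $2d$ with nonnegative trace on all $n$-tuples of size at most $t$ is trace-positive.
\item There is $t\in\NN$ such that every sequence in the relative interior of $\mc K_{n,2d}$ admits a measure with atoms of size at most $t$.
\item $\mc P_{n,2d}$ is semialgebraic.
\item The first-order theory of $(\RR,+,\cdot,<,\mc P_{n,2d})$ is decidable.
\item $(n,2d)$ is a Hilbert case.
\end{enumerate}
In the Hilbert cases one can take $t=2$. In all other cases $\ZZ$ is definable without parameters in $(\RR,+,\cdot,<,\mc P_{n,2d})$, and neither $\mc K_{n,2d}$ nor its closure is semialgebraic.
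\end{theorem}

So outside (\ref{hilbert}) the existence of a measure cannot be characterized by finitely many polynomial inequalities, rank conditions and linear matrix inequalities, even with auxiliary variables. This has no analog in the commutative problem.

For noncommuting variables, forms are not equivalent to polynomials in one variable fewer, and they need a separate statement.

\begin{theorem}\label{main-forms}
Consider forms of degree $2d$ in $n$ variables.
\begin{enumerate}
\item All symmetric trace-positive forms are cyclic sums of squares if and only if $n=1$, $d=1$ or $(n,2d)=(2,4)$.
\item If $n\geq2$ and $d\geq3$, or if $n\geq4$ and $d=2$, then $\ZZ$ is definable in the real field expanded by the cone of trace-positive forms.
\end{enumerate}
\end{theorem}

In particular, the sum of squares property fails for ternary quartic forms and for binary sextic forms, although it holds for both in the commutative setting. For a positive result on sextic forms that vanish on commuting variables, see Keren \cite{Ker26}.

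\medskip
\noindent\textbf{Outline of the proofs:}
\begin{enumerate}
\item By \cite[Theorem 3.1]{BZ18} there are psd bivariate quartic moment matrices of rank 4 without a measure. We show that the polynomial (\ref{counter}) separates one of them from the closure of the moment cone. Nearby positive definite matrices then have no measure either.
\item The assertion of \cite{BK10} that bivariate quartics can be tested on $2\times2$ matrices is true, but it needs a proof that avoids cyclic sums of squares. We attach a $2\times2$ pair to each eigenvector of the commutator and compare the two by means of the Robertson--Schr\"odinger uncertainty inequality.
\item In the two smallest remaining cases we use a one-parameter family of relations which is solvable only for a discrete set of parameters. For $(2,6)$ these are the relations of a down-up algebra \cite{BR98}, which we analyze by the dynamical method of \cite{OS99}. For $(3,4)$ they are the relations of the anticommutator spin algebra \cite{AK03}. The idea of deducing non-semialgebraicity from such a discrete set appears in \cite{GJL26}, and for $(3,4)$ one could also use sums of four projections \cite{KRS02}. For forms there is no bound on the norms of approximate solutions, and we pass to the limit with a theorem of Raynaud \cite{Ray02}.
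\end{enumerate}

Two questions are not settled here. We do not know whether ternary quartic \emph{forms} can be tested on matrices of bounded size. Also, the undecidability in Theorem \ref{main-dich} concerns arbitrary first-order statements about the cone. We do not claim that membership in $\mc P_{2,6}$ or $\mc P_{3,4}$ is undecidable.

\subsection{Reader's guide}\label{guide}

Section \ref{sec-prel} contains the preliminaries. Theorem \ref{main-sos} is proved in Section \ref{sec-counter}. Section \ref{sec-two} establishes the $2\times2$ test for bivariate quartics (see Theorem \ref{two}). Sections \ref{sec-sextic} and \ref{sec-quartic} treat the cases $(2,6)$ and $(3,4)$ (see Theorems \ref{sextic} and \ref{quartic}). Theorems \ref{main-dich} and \ref{main-forms} are deduced in Section \ref{sec-final}.

\section{Preliminaries}\label{sec-prel}

Here we collect some standard facts on moment matrices and a compactness lemma for forms.

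\subsection{Positive definite moment matrices}

\begin{lemma}\label{pd}
The following statements are true:
\begin{enumerate}
\item For all $n$ and $d$ some $\beta^0\in\mc K_{n,2d}$ has a positive definite moment matrix.
\item A tracial sequence of degree $2d$ with a positive definite moment matrix extends to one of degree $2d+2$ with a positive definite moment matrix.
\item If $f$ is a form of degree $2d$ and $f\cyc\sum_jg_j^*g_j$, then every $g_j$ is a form of degree $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the words of length at most $d$ as an orthonormal basis of a real Hilbert space. Let $S_i$ send $w$ to $X_iw$ if $|w|<d$ and to $0$ otherwise, and put $A_i=S_i+S_i^t$. If $g\neq0$ has degree at most $d$, then $g(A)$ maps the empty word to a vector with the same highest-degree part as $g$. Hence $\Tr(g(A)^tg(A))>0$, which proves (1).

For (2), take $\beta^0$ of degree $2d+2$ as in (1). Let the new moments be $0$ in degree $2d+1$ and $M\beta^0_w$ in degree $2d+2$. Only the diagonal block indexed by the words of length $d+1$ depends on $M$, and it is $M$ times a positive definite matrix. For large $M$ the Schur complement is positive definite.

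For (3), let $k$ be the largest or the smallest degree of a word occurring in some $g_j$, and let $\tilde g_j$ be the part of $g_j$ of degree $k$. If $k\neq d$, then $\sum_j\tilde g_j^*\tilde g_j\cyc0$, contrary to (1).
\end{proof}

\subsection{Measurable operators}

Let $\mc N$ be a von Neumann algebra with a faithful normal semifinite trace. We write $L_0(\mc N)$ for the $*$-algebra of operators measurable with respect to this trace \cite{Nel74,Ter81}. We need two standard properties.
\begin{enumerate}
\item[(M1)] For $s\in L_0(\mc N)$ the operator $s^*s$ is positive, and it vanishes only if $s=0$.
\item[(M2)] An element of $L_0(\mc N)$ that commutes with a self-adjoint $u\in L_0(\mc N)$ commutes with the spectral projections of $u$.
\end{enumerate}

Let $\mc S_p$ be the Schatten class on $\ell_2$ and $(\mc S_p)_{\mc U}$ its ultrapower along a free ultrafilter $\mc U$ on $\NN$. Raynaud \cite{Ray02} identified these ultrapowers, compatibly with adjoints and products, with the Haagerup $L_p$-spaces of a single von Neumann algebra. By construction, Haagerup's spaces consist of measurable operators over a semifinite algebra \cite{Ter81}. We use the result in the following form.

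\begin{theorem}[Raynaud]\label{raynaud}
There are a semifinite von Neumann algebra $\mc N$ and injective linear maps $\Lambda_p:(\mc S_p)_{\mc U}\to L_0(\mc N)$, $1\leq p<\infty$, such that $\Lambda_p(x^*)=\Lambda_p(x)^*$ and $\Lambda_r(xy)=\Lambda_p(x)\Lambda_q(y)$ whenever $\frac1r=\frac1p+\frac1q\leq1$.
\end{theorem}

\subsection{Strictly trace-positive forms}

A form $f$ of degree $2d$ is \textbf{strictly trace-positive} if $f-\varepsilon\sum_iX_i^{2d}$ is trace-positive for some $\varepsilon>0$.

\begin{lemma}\label{compact}
Let $r_1,\ldots,r_m\in\RR\langle\uX\rangle$ be forms of degree $d$ and let $f=\sum_jr_j^*r_j$.
\begin{enumerate}
\item If all $r_j$ vanish on a nonzero tuple of complex hermitian matrices, then $f$ is not strictly trace-positive.
\item If $f$ is not strictly trace-positive, then all $r_j$ vanish on a nonzero tuple of self-adjoint elements of $L_0(\mc N)$.
\end{enumerate}
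\end{lemma}

\begin{proof}
Hermitian $N\times N$ matrices act on $\RR^{2N}$ as real symmetric matrices, and these satisfy the same real relations. This gives (1).

In (2) there are tuples $A^{(k)}$, $k\in\NN$, of real symmetric matrices with
$$\sum_i\tr\big(A_i^{(k)}\big)^{2d}=1\quad\text{and}\quad\tr f(A^{(k)})<\frac1k.$$
Regard them as finite rank operators on $\ell_2$ and put $x_i=\Lambda_{2d}\big((A_i^{(k)})_k\big)$. The $x_i$ are self-adjoint, and by the first condition they are not all zero. By the second condition $r_j(A^{(k)})\to0$ in $\mc S_2$. Hence $r_j(x)=\Lambda_2\big((r_j(A^{(k)}))_k\big)=0$.
\end{proof}

\section{Nonsingular moment matrices without a measure}\label{sec-counter}

In this section we verify the counterexample (\ref{counter}) and prove Theorem \ref{main-sos}.

\begin{proposition}\label{f0}
The polynomial $f_0$ is trace-positive.
\end{proposition}

\begin{proof}
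Let $A,B$ be real symmetric matrices. We may assume that $A$ is diagonal. Put $u_i=A_{ii}^2$ and $y_i=B_{ii}$, and write $s_+=\max(s,0)$. Every real symmetric matrix $M$ satisfies $\tr M^2\geq\sum_iM_{ii}^2$. Since $(B^2)_{ii}\geq y_i^2$, we obtain
$$\tr(B^2-I)^2\geq\sum_i(y_i^2-1)_+^2\quad\text{and}\quad\tr(AB+BA)^2\geq\sum_i4u_iy_i^2.$$
Moreover, $\tr(A^2-I)^2=\sum_i(u_i-1)^2$ and $\tr(ABA-B)=\sum_i(u_i-1)y_i$. So it suffices to show that
\begin{equation}\label{scalar}
2(u-1)^2+2(y^2-1)_+^2+8uy^2\geq|u-1|\,|y|\quad\text{for all }u\geq0,\ y\in\RR.
\end{equation}

\noindent\textbf{Case 1: $u\geq\frac14$.} The left side is at least $2(u-1)^2+2y^2\geq4|u-1|\,|y|$.

\smallskip
\noindent\textbf{Case 2: $u<\frac14$.} Let $s=(|y|-1)_+$. The right side is at most $1+s$. The left side is at least $\frac98+8s^2\geq1+2s$.
\end{proof}

\begin{example}\label{ex-pd}
For $\rho,\delta\in\RR$ let $\beta(\rho,\delta)$ be the bivariate quartic tracial sequence with
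\begin{gather*}
\beta_1=\beta_{X^2}=\beta_{Y^2}=\beta_{X^2Y^2}=1,\qquad\beta_{X^2Y}=\rho,\\
\beta_{X^4}=1+\rho^2+\delta,\qquad\beta_{Y^4}=1+\delta,\qquad\beta_{XYXY}=2\rho^2+2\delta-1,
\end{gather*}
and with the moments of all other cyclic classes equal to $0$. With respect to $1,X,Y,X^2,XY,YX,Y^2$ its moment matrix is
$$\mc M_2=\begin{pmatrix}
1&0&0&1&0&0&1\\
0&1&0&0&\rho&\rho&0\\
0&0&1&\rho&0&0&0\\
1&0&\rho&1+\rho^2+\delta&0&0&1\\
0&\rho&0&0&1&2\rho^2+2\delta-1&0\\
0&\rho&0&0&2\rho^2+2\delta-1&1&0\\
1&0&0&1&0&0&1+\delta
\end{pmatrix}.$$
In the basis
\begin{equation}\label{basis}
1,\quad X,\quad Y,\quad X^2-1-\rho Y,\quad Y^2-1,\quad\tfrac12(XY+YX)-\rho X,\quad\tfrac12(XY-YX)
\end{equation}
the bilinear form $(p,q)\mapsto L_\beta(p^*q)$ is diagonal, with entries
\begin{equation}\label{diag}
1,\quad1,\quad1,\quad\delta,\quad\delta,\quad\delta,\quad1-\rho^2-\delta.
\end{equation}
On the other hand,
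$$L_\beta(f_0)=2(\rho^2+\delta)+2\delta+8(\rho^2+\delta)+\rho=10\rho^2+12\delta+\rho.$$
For $\rho=-\frac1{20}$ and $\delta=\frac1{1000}$ the matrix $\mc M_2$ is positive definite, while $L_\beta(f_0)=-\frac{13}{1000}$. By Proposition \ref{f0} this sequence does not admit a measure.
\end{example}

\begin{proof}[Proof of Theorem \ref{main-sos}]
Suppose that $n=1$ or $d=1$. Then two words of length at most $2d$ which agree in commuting variables are cyclic permutations of each other. So (1) and (2) reduce to the classical statements about univariate and quadratic polynomials.

Now let $n\geq2$ and $d\geq2$. By Lemma \ref{pd} (2), the last sequence of Example \ref{ex-pd} extends to a bivariate sequence of degree $2d$ with a positive definite moment matrix. Give the moment $0$ to every word containing one of $X_3,\ldots,X_n$; the moment matrix remains psd. Then add a small positive multiple of $\beta^0$ from Lemma \ref{pd} (1). The resulting sequence $\beta$ has a positive definite moment matrix and $L_\beta(f_0)<0$, so (2) fails. Such a sequence exists for every $d\geq2$. Therefore $f_0$ is not a cyclic sum of squares of any degree, and (1) fails.
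\end{proof}

\section{Testing bivariate quartics on matrices of size 2}\label{sec-two}

The aim of this section is the following theorem. It is stated in \cite{BK10}, where it is obtained through the sum of squares assertion refuted above.

\begin{theorem}\label{two}
Let $f\in\RR\langle X,Y\rangle$ have degree at most $4$. If $\tr f(A,B)\geq0$ for all real symmetric $2\times2$ matrices $A,B$, then $f$ is trace-positive.
\end{theorem}

The proof uses three lemmas. Put $C=\frac1{2i}(XY-YX)$. Then
$$C^2=\tfrac14[X,Y]^*[X,Y]\cyc\tfrac12(X^2Y^2-XYXY).$$
For $p\in\RR[x,y]$ of degree at most 2, let $\hat p\in\RR\langle X,Y\rangle$ be its symmetric lift, in which $xy$ is replaced by $\frac12(XY+YX)$. For $a\in\RR^2$ and a real symmetric $2\times2$ matrix $h$ we define
$$m_p(a,h)=p(a)+\frac12\sum_{k,l}h_{kl}\,\partial_k\partial_lp\quad\text{and}\quad v_p(a,h)=\nabla p(a)^t\,h\,\nabla p(a).$$

\begin{lemma}\label{normal}
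If $f\in\RR\langle X,Y\rangle$ has degree at most $4$ and is nonnegative on $\RR^2$, then
\begin{equation}\label{nf}
f\cyc\hat p_1^2+\hat p_2^2+\hat p_3^2-\kappa C^2
\end{equation}
for some $\kappa\in\RR$ and some $p_j\in\RR[x,y]$ of degree at most $2$.
\end{lemma}

\begin{proof}
By Hilbert's theorem $f(x,y)=p_1^2+p_2^2+p_3^2$ in commuting variables. The words corresponding to a commutative monomial of degree at most 4 form a single cyclic class, with one exception: $x^2y^2$ gives the classes of $X^2Y^2$ and $XYXY$. Hence $f-\sum_j\hat p_j^2$ is cyclically equivalent to a multiple of $X^2Y^2-XYXY$.
\end{proof}

\begin{lemma}\label{atom}
For every $a\in\RR^2$ and every psd $h$ there are real symmetric $2\times2$ matrices $A,B$ such that
$$\Tr C(A,B)^2=\det h\quad\text{and}\quad\Tr\hat p(A,B)^2=m_p(a,h)^2+v_p(a,h)$$
for all $p$ of degree at most $2$.
\end{lemma}

\begin{proof}
Choose $\xi,\eta\in\RR^2$ with Gram matrix $h$ and put
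$$S_1=\begin{pmatrix}\xi_1&\xi_2\\\xi_2&-\xi_1\end{pmatrix},\quad S_2=\begin{pmatrix}\eta_1&\eta_2\\\eta_2&-\eta_1\end{pmatrix},\quad A=a_1I+S_1,\quad B=a_2I+S_2.$$
Then $S_kS_l+S_lS_k=2h_{kl}I$ and $C(A,B)^2=(\xi_1\eta_2-\xi_2\eta_1)^2I=(\det h)I$. Taylor's formula gives
$$\hat p(A,B)=m_p(a,h)I+\partial_1p(a)S_1+\partial_2p(a)S_2.$$
Since $S_1$ and $S_2$ have trace $0$, the lemma follows.
\end{proof}

\begin{lemma}\label{eigen}
Let $A,B$ be bounded self-adjoint operators on a complex Hilbert space, and let $e$ be a unit vector with $C(A,B)e=ce$, where $c\neq0$. Then there are $a\in\RR^2$ and a positive definite $h$ such that
$$\|\hat p(A,B)e\|^2\geq\frac{c^2}{\det h}\Big(m_p(a,h)^2+v_p(a,h)\Big)$$
for all $p$ of degree at most $2$.
\end{lemma}

\begin{proof}
The inner product is taken to be linear in the first argument. We abbreviate $\hat p(A,B)$ and $C(A,B)$ to $\hat p$ and $C$. Define
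$$a=\big(\langle Ae,e\rangle,\langle Be,e\rangle\big),\quad u_1=(A-a_1)e,\quad u_2=(B-a_2)e,\quad h_{kl}=\Rea\langle u_k,u_l\rangle.$$
The vectors $u_1,u_2$ are orthogonal to $e$, and Taylor's formula gives $\langle\hat pe,e\rangle=m_p(a,h)$.

\medskip
\noindent\textbf{Claim 1:} $\det h\geq c^2$.

\smallskip
We have $2i\Ima\langle u_2,u_1\rangle=\langle[A,B]e,e\rangle=2ic$. So the determinant of the hermitian Gram matrix of $u_1,u_2$ equals $\det h-c^2$, and it is nonnegative. In particular, the psd matrix $h$ is positive definite.

\medskip
\noindent\textbf{Claim 2:} $\Ima\langle\hat pe,u_1\rangle=c\,\partial_2p(a)$ and $\Ima\langle\hat pe,u_2\rangle=-c\,\partial_1p(a)$.

\smallskip
Let $\ell_k=(\partial_kp)(A,B)$, which is an affine expression in $A,B$. Checking the six monomials of degree at most 2 shows that
$$[A,\hat p]=i(\ell_2C+C\ell_2)\quad\text{and}\quad[B,\hat p]=-i(\ell_1C+C\ell_1).$$
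Since $C$ is self-adjoint and $Ce=ce$, we get
$$2i\Ima\langle\hat pe,u_1\rangle=\langle[A,\hat p]e,e\rangle=2ic\,\langle\ell_2e,e\rangle=2ic\,\partial_2p(a).$$
The second equality follows in the same way.

\medskip
Now use the real inner product $\Rea\langle\cdot,\cdot\rangle$. The vectors $iu_1,iu_2$ are orthogonal to $e$ and have Gram matrix $h$. By Claim 2 their inner products with $\hat pe$ form the vector $b=c\,(\partial_2p(a),-\partial_1p(a))^t$. Projecting $\hat pe$ onto the real span of $e,iu_1,iu_2$ gives
$$\|\hat pe\|^2\geq m_p(a,h)^2+b^th^{-1}b=m_p(a,h)^2+\frac{c^2}{\det h}\,v_p(a,h).$$
By Claim 1 we have $c^2/\det h\leq1$, which finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
Evaluation at scalar matrices shows that $f$ is nonnegative on $\RR^2$, so we can write it as in (\ref{nf}). By the assumption and Lemma \ref{atom},
$$\sum_j\big(m_{p_j}(a,h)^2+v_{p_j}(a,h)\big)\geq\kappa\det h\quad\text{for all }a\in\RR^2\text{ and all psd }h.$$
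Together with Lemma \ref{eigen} this gives
\begin{equation}\label{pointwise}
\sum_j\|\hat p_j(A,B)e\|^2\geq\kappa\,\|C(A,B)e\|^2
\end{equation}
for all bounded self-adjoint $A,B$ and every eigenvector $e$ of $C(A,B)$. (For the eigenvalue $0$ the inequality is trivial.) If $A,B$ are symmetric matrices, then $C(A,B)$ is hermitian. Summing (\ref{pointwise}) over an orthonormal basis of its eigenvectors gives $\tr f(A,B)\geq0$.
\end{proof}

The same inequality shows that a bivariate quartic cannot distinguish matrices from finite von Neumann algebras by global trace-positivity.

\begin{corollary}
If $f\in\mc P_{2,4}$, then $\tau(f(A,B))\geq0$ for all self-adjoint elements $A,B$ of a von Neumann algebra with a faithful normal tracial state $\tau$.
\end{corollary}

\begin{proof}
Let $\mu$ be the spectral distribution of $C=C(A,B)$, and consider the trace-preserving conditional expectation onto $W^*(C)=L^\infty(\mu)$. On the separable algebra $C^*(1,A,B)$ it disintegrates into states $\omega_c$ with $\tau=\int\omega_c\,d\mu(c)$ and $\omega_c((C-c)^2)=0$ for almost all $c$. The cyclic vector in the GNS representation of $\omega_c$ is then an eigenvector of $C$. Apply (\ref{pointwise}) and integrate.
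\end{proof}

\section{Two variables and degree at least 6}\label{sec-sextic}

In this section we construct a family of binary forms which fail to be strictly trace-positive exactly on an infinite discrete set of parameters. For $\alpha\in\RR$ let
\begin{align*}
r_1&=(2-\alpha)X^3+(2+\alpha)YXY-\alpha(XY^2+Y^2X),\\
r_2&=(2-\alpha)Y^3+(2+\alpha)XYX-\alpha(YX^2+X^2Y).
\end{align*}
With $Z=X+iY$ and $Z^*=X-iY$, expanding the products gives
\begin{equation}\label{downup}
r_1+ir_2=Z^2Z^*-\alpha ZZ^*Z+Z^*Z^2.
\end{equation}
Since $r_1$ and $r_2$ are symmetric, both vanish on a self-adjoint pair if and only if (\ref{downup}) does. For $d\geq3$ we define the form
$$f_{\alpha,d}=\sum_{|w|=d-3}\big((wr_1)^*(wr_1)+(wr_2)^*(wr_2)\big)$$
of degree $2d$, where $w$ runs over words in $X,Y$. In particular, $f_{\alpha,3}=r_1^2+r_2^2$.

\begin{theorem}\label{sextic}
Let $d\geq3$ and $-2<\alpha<2$. The form $f_{\alpha,d}$ fails to be strictly trace-positive if and only if $\alpha=2\cos\frac\pi N$ for an integer $N\geq2$.
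\end{theorem}

\begin{proof}
Write $\alpha=2\cos\theta$ with $0<\theta<\pi$. First let $\theta=\pi/N$. Put $s_k=\sin k\theta$ and define an $N\times N$ matrix by
\begin{equation}\label{shift}
Ze_k=\sqrt{s_k}\,e_{k+1}\quad(1\leq k<N),\qquad Ze_N=0.
\end{equation}
As $s_0=s_N=0$, the operator (\ref{downup}) sends $e_k$ to $\sqrt{s_k}\,(s_{k-1}-\alpha s_k+s_{k+1})e_{k+1}=0$ for $k<N$. It also annihilates $e_N$. By Lemma \ref{compact} (1), applied to the real and imaginary parts of $Z$, the form $f_{\alpha,d}$ is not strictly trace-positive.

Conversely, suppose that $f_{\alpha,d}$ is not strictly trace-positive. Lemma \ref{compact} (2) gives self-adjoint $x,y\in L_0(\mc N)$, not both zero, on which all $wr_j$ with $|w|=d-3$ vanish.

\medskip
\noindent\textbf{Claim 1:} $r_1(x,y)=r_2(x,y)=0$.

\smallskip
Let $s$ be the value at $(x,y)$ of a form of positive degree, and suppose that $xs=ys=0$. Every word in $s^*$ ends in $x$ or $y$, so $s^*s=0$, and $s=0$ by (M1). Applying this $d-3$ times removes the letters of $w$ one by one.

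\medskip
Put $z=x+iy$, $W_0=zz^*$ and $W_1=z^*z$, and define $W_k$ for all $k\in\ZZ$ by
\begin{equation}\label{rec}
W_{k+1}=\alpha W_k-W_{k-1}.
\end{equation}

\noindent\textbf{Claim 2:} The $W_k$ commute with each other, and for $k\geq1$ we have
\begin{equation}\label{products}
(z^*)^kz^k=W_1W_2\cdots W_k\quad\text{and}\quad z^k(z^*)^k=W_0W_{-1}\cdots W_{1-k}.
\end{equation}

By Claim 1 and (\ref{downup}),
\begin{equation}\label{rel}
zW_0-\alpha zW_1+W_1z=0.
\end{equation}
Multiplying by $z^*$ on the left gives $W_1W_0=\alpha W_1^2-z^*W_1z$, which is self-adjoint. So $W_0$ and $W_1$ commute, and hence all $W_k$ do. Next, $W_kz=zW_{k+1}$ holds for $k=0$ by associativity and for $k=1$ by (\ref{rel}). By (\ref{rec}) it holds for all $k$. Now (\ref{products}) follows by induction.

\medskip
\noindent\textbf{Claim 3:} There is a nonzero real sequence $(w_k)_{k\in\ZZ}$ satisfying the recursion (\ref{rec}) such that
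\begin{equation}\label{signs}
w_1w_2\cdots w_k\geq0\quad\text{and}\quad w_0w_{-1}\cdots w_{1-k}\geq0\quad\text{for all }k\geq1.
\end{equation}

Let $E$ be the spectral projection of $W_0+W_1$ for an interval $[1/M,M]$. Since $z\neq0$, we can choose $M$ so that $E\neq0$. By (M2), $E$ commutes with $W_0$ and $W_1$. Their restrictions to the range of $E$ are commuting bounded positive operators with invertible sum. Let $(w_0,w_1)\neq(0,0)$ be a point of their joint spectrum, and extend it by (\ref{rec}). The operators in (\ref{products}) are positive, which gives (\ref{signs}).

\medskip
The sequence of Claim 3 has the form $w_k=R\sin(k\theta+\varphi)$ with $R>0$. As $0<\theta<\pi$, it has nonpositive terms in both directions. Let $b\geq1$ be the smallest index with $w_b\leq0$, and let $a\leq0$ be the largest index with $w_a\leq0$. By (\ref{signs}) we have $w_a=w_b=0$. Since $(w_0,w_1)\neq(0,0)$, the number $N=b-a$ is at least 2. Thus
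$$w_{a+j}=w_{a+1}\frac{\sin j\theta}{\sin\theta}$$
is positive for $0<j<N$ and zero for $j=N$. The first $j\geq1$ with $\sin j\theta\leq0$ satisfies $\pi\leq j\theta<2\pi$. Therefore $N\theta=\pi$.
\end{proof}

\begin{corollary}\label{int-sextic}
For every $d\geq3$, the set $\ZZ$ is definable without parameters in the real field expanded by the cone of trace-positive binary forms of degree $2d$.
\end{corollary}

\begin{proof}
The coefficients of $f_{\alpha,d}-\varepsilon(X^{2d}+Y^{2d})$ are integer polynomials in $\alpha$ and $\varepsilon$. By Theorem \ref{sextic} the set $\{2\cos\frac\pi N:N\geq2\}$ is definable. So is its image $D$ under $\alpha\mapsto(2-\alpha)^{-1/2}$, whose elements are
$$\frac1{2\sin(\pi/2N)}=\frac N\pi+o(1).$$
Consider the set of $x\in\RR$ such that for every $\varepsilon>0$ there are $u,v\in D$ with $u,v>1/\varepsilon$ and $|u-v-x|<\varepsilon$. This set is definable and equals $\pi^{-1}\ZZ$. Dividing it by its least positive element gives $\ZZ$.
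\end{proof}

The proof of Theorem \ref{sextic} also gives explicit sextic sequences that need large atoms.

\begin{example}
Let $\alpha=2\cos\frac\pi N$. Let $\beta$ be the sextic sequence generated by the real and imaginary parts of (\ref{shift}), acting on $\RR^{2N}$. Since $L_\beta(r_1^2+r_2^2)=0$, every atom of every measure for $\beta$ satisfies $r_1=r_2=0$, and at least one atom is nonzero. For this atom take a joint eigenvector $e$ of $W_0,W_1$ with eigenvalues $(w_0,w_1)\neq(0,0)$, and let $a,b$ be as above. By (\ref{products}) the $N$ vectors
$$(z^*)^{-a}e,\ \ldots,\ z^*e,\ e,\ ze,\ \ldots,\ z^{b-1}e$$
are nonzero. They are joint eigenvectors with the distinct eigenvalues $(w_j,w_{j+1})$, $a\leq j<b$. So every measure for $\beta$ has an atom of size at least $N$.
\end{example}

\section{Three variables and degree 4}\label{sec-quartic}

In this section we construct a similar family of quartics. We work with forms in four variables $X_1,X_2,X_3,T$, and then set $T=1$. For $\gamma\in\RR$ consider the seven quadratic forms
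\begin{equation}\label{spin}
X_jX_k+X_kX_j-X_lT,\qquad X_jT-TX_j,\qquad X_1^2+X_2^2+X_3^2-\gamma T^2,
\end{equation}
where $(j,k,l)$ runs over the cyclic permutations of $(1,2,3)$. Let $g_\gamma$ be the sum of $r^*r$ over these forms $r$.

\begin{theorem}\label{quartic}
The following statements are equivalent:
\begin{enumerate}
\item $\gamma=\frac14(N^2-1)$ for an integer $N\geq1$.
\item There is no $\varepsilon>0$ for which $g_\gamma(X_1,X_2,X_3,1)-\varepsilon$ is trace-positive.
\item The form $g_\gamma$ is not strictly trace-positive.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices, so that $\sigma_j^2=I$ and $\sigma_j\sigma_k=-\sigma_k\sigma_j=i\sigma_l$. We use the quantization of angular momentum. It says that bounded self-adjoint operators on a nonzero Hilbert space with
\begin{equation}\label{su2}
[J_j,J_k]=iJ_l,\qquad J_1^2+J_2^2+J_3^2=\gamma I
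\end{equation}
exist if and only if (1) holds, and that in this case there is a solution in $N\times N$ matrices. Indeed, such operators generate a unitary representation of $SU(2)$, which is a direct sum of finite-dimensional irreducible ones.

Assume (1). The hermitian matrices $X_j=-J_j\otimes\sigma_j$ satisfy
$$X_jX_k+X_kX_j=[J_j,J_k]\otimes i\sigma_l=X_l\quad\text{and}\quad X_1^2+X_2^2+X_3^2=\gamma I.$$
Viewed as real symmetric matrices they form a zero of $g_\gamma(X_1,X_2,X_3,1)$. This proves (2). The substitution $T=1$ shows that (2) implies (3).

Assume (3). By Lemma \ref{compact} (2) the forms (\ref{spin}) vanish on a nonzero self-adjoint tuple $(x_1,x_2,x_3,t)$ in $L_0(\mc N)$. The last relation shows that $t\neq0$. Let $E\neq0$ be the spectral projection of $t$ for a set $\{\lambda:1/M\leq|\lambda|\leq M\}$. By (M2) it commutes with the $x_j$. Put $y_j=x_j(tE)^{-1}$, where the inverse is taken in $E\mc NE$. The $y_j$ are self-adjoint and satisfy
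$$y_jy_k+y_ky_j=y_l\quad\text{and}\quad y_1^2+y_2^2+y_3^2=\gamma E.$$
In particular, they are bounded operators on the range of $E$. Then $J_j=y_j\otimes\sigma_j$ satisfy (\ref{su2}), and (1) follows.
\end{proof}

Applying the map $\gamma\mapsto\sqrt{4\gamma+1}$ to the set described in Theorem \ref{quartic} gives the following.

\begin{corollary}\label{int-quartic}
The set $\ZZ$ is definable without parameters in the real field expanded by $\mc P_{3,4}$. The same is true for the cone of trace-positive quartic forms in four variables.
\end{corollary}

\section{The classification}\label{sec-final}

We now combine the preceding sections, first for polynomials and then for forms.

\subsection{Polynomials}

\begin{proof}[Proof of Theorem \ref{main-dich}]
Let $\mc K^{(t)}\subseteq\mc K_{n,2d}$ be the convex cone generated by the atoms of size at most $t$. Statement (1) says that these two cones have the same dual for some $t$. This holds if and only if they have the same closure, that is, if and only if $\mc K^{(t)}$ contains the relative interior of $\mc K_{n,2d}$. So (1) and (2) are equivalent.

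Statement (5) implies (1). For $(n,2d)=(2,4)$ this is Theorem \ref{two}. For $n=1$ or $d=1$, a polynomial that is nonnegative on $\RR^n$ is a cyclic sum of squares, so $t=1$ suffices.

If (1) holds, then $\mc P_{n,2d}$ is definable in the real field without parameters. Tarski's theorem \cite{Tar51} gives (3) and (4).

Finally, suppose that (5) fails. Then $n\geq2$ and $d\geq3$, or $n\geq3$ and $d\geq2$. By setting some coefficients equal to zero we obtain from $\mc P_{n,2d}$ either the cone of trace-positive binary sextic forms or $\mc P_{3,4}$. By Corollaries \ref{int-sextic} and \ref{int-quartic}, $\ZZ$ is definable without parameters in $(\RR,+,\cdot,<,\mc P_{n,2d})$. Since $\ZZ$ is not semialgebraic, (3) fails. Since the theory of $(\ZZ,+,\cdot)$ is undecidable, (4) fails. The cone $\mc P_{n,2d}$ is dual both to $\mc K_{n,2d}$ and to its closure, so neither of these is semialgebraic.
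\end{proof}

A psd moment matrix $\mc M_k$ is \textbf{flat} if it has the same rank as its submatrix $\mc M_{k-1}$. By \cite{BK12}, a flat moment matrix comes from a measure whose atoms have size at most its rank. It was shown in \cite[Section 8]{BZ18} that a bivariate quartic sequence with a measure need not have a flat extension $\mc M_3$. Outside the Hilbert cases no fixed order is enough.

\begin{corollary}
If $(n,2d)$ is not a Hilbert case, then for every $k$ there is a sequence in $\mc K_{n,2d}$ which has a positive definite moment matrix and no flat extension of order at most $k$.
\end{corollary}

\begin{proof}
The rank of a moment matrix of order at most $k$ is bounded in terms of $n$ and $k$. Every sequence $\beta$ in the relative interior of $\mc K_{n,2d}$ has a positive definite moment matrix, because $\beta-\varepsilon\beta^0\in\mc K_{n,2d}$ for small $\varepsilon>0$. So if the corollary were false, statement (2) of Theorem \ref{main-dich} would hold.
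\end{proof}

\subsection{Forms}

Quartic forms in two and in three variables need separate arguments.

\begin{proposition}\label{binary}
Every trace-positive binary quartic form $f$ is a cyclic sum of squares.
\end{proposition}

\begin{proof}
Write $f$ as in (\ref{nf}); the $p_j$ are now quadratic forms. By Lemma \ref{atom} with $a=0$, the quadratic form
$$F(h)=\sum_jm_{p_j}(0,h)^2-\kappa\det h$$
is nonnegative on psd matrices $h$, and hence whenever $\det h\geq0$. The form $\det h$ takes a positive value, so the S-lemma \cite{PT07} gives $\lambda\geq0$ such that $F-\lambda\det$ is nonnegative everywhere. Thus there are quadratic forms $q_j\in\RR[x,y]$ with
$$F(h)=\sum_jm_{q_j}(0,h)^2+\lambda\det h.$$
The form $f-\sum_j\hat q_j^2-\lambda C^2$ has trace zero on all pairs from Lemma \ref{atom} with $a=0$. Taking $h$ of rank 1 shows that it vanishes on $\RR^2$, so it is cyclically equivalent to a multiple of $C^2$. Taking $h=I$ shows that this multiple is zero.
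\end{proof}

\begin{proposition}\label{ternary}
There is a symmetric trace-positive ternary quartic form which is not a cyclic sum of squares.
\end{proposition}

\begin{proof}
Let $\rho=\frac12$, and let $g$ be the sum of $r^*r$ over the five forms
$$X^2-T^2-\rho YT,\quad Y^2-T^2,\quad XY+YX-2\rho XT,\quad[X,T],\quad[Y,T].$$

\noindent\textbf{Claim:} $g$ is strictly trace-positive.

\smallskip
Suppose that the five forms vanish on self-adjoint $x,y,t\in L_0(\mc N)$. Taking the commutator of the first relation with $x$ gives $t[x,y]=0$. The third relation then gives $tx(y-\rho t)=0$. Multiplying by $y+\rho t$ and using $y^2=t^2$, we get $t^3x=0$. Now the first relation yields $t^4(t+\rho y)=0$, and multiplying by $t-\rho y$ gives $t^6=0$. So $t=0$, and then $x=y=0$. The claim follows from Lemma \ref{compact} (2).

\medskip
Choose $\varepsilon>0$ such that $f=g-\varepsilon(X^4+Y^4+T^4)$ is trace-positive. Let $\beta=\beta(\rho,0)$ be as in Example \ref{ex-pd}. By (\ref{basis}) and (\ref{diag}) its moment matrix is psd and $L_\beta(g(X,Y,1))=0$. Hence $L_\beta(f(X,Y,1))<0$. By Lemma \ref{pd} (3) this is impossible if $f$ is a cyclic sum of squares.
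\end{proof}

\begin{proof}[Proof of Theorem \ref{main-forms}]
Part (2) follows from Corollaries \ref{int-sextic} and \ref{int-quartic}, by restricting to forms in the first two or the first four variables.

The positive cases of (1) are $n=1$, $d=1$ and Proposition \ref{binary}. Proposition \ref{ternary} covers $d=2$ and $n\geq3$. It remains to consider $d\geq3$ and $n\geq2$. By Lemma \ref{pd} (3), a form of degree $2d$ is a cyclic sum of squares if and only if it has, up to cyclic equivalence, a psd Gram matrix indexed by the words of length $d$. This is a semialgebraic condition. On the other hand, $f$ is trace-positive if and only if $f+f^*$ is. So by (2) the symmetric trace-positive forms do not form a semialgebraic set, and some of them are not cyclic sums of squares.
\end{proof}

\end{document}
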